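# Coloring Circle Graphs Has No Asymptotic Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circle graphs are the intersection graphs of chords of a circle. Coloring them is the same as distributing the edges of a graph over the pages of a book when the vertex order is given. Unger [STACS'88] showed that $k$-colorability of circle graphs is NP-complete for every fixed $k\ge4$. This leaves room for an asymptotic approximation scheme, and even for an algorithm that wastes only one color.

In this paper, we exclude both possibilities unless P = NP. For every fixed $k\ge100$, it is NP-hard to distinguish $k$-colorable circle graphs from those that need $k+\lfloor k/100\rfloor$ colors. A constant relative gap persists when $k$ is of order $\sqrt n$, even if a constant fraction of the $n$ vertices may stay uncolored. Hence, finding a largest $k$-colorable induced subgraph has no approximation scheme either. We also construct circle graphs whose chromatic number is arbitrarily large and at least $9/8$ times their fractional chromatic number.

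## 1 Introduction

A *chord diagram* is a finite set of chords of a circle with pairwise distinct endpoints. Its *circle graph* has a vertex for each chord and an edge for each pair of crossing chords. This paper is about *coloring* such graphs, i.e., about partitioning a chord diagram into few crossing-free parts. The problem arises in sorting with parallel stacks [9] and in VLSI routing [7, 15]. In graph drawing, it is known as *fixed-order book thickness*: the chords are the edges of an ordered graph, and the colors are the pages [1, 3].

Largest cliques and largest independent sets of circle graphs can be found efficiently [11]. In contrast, Garey et al. [10] showed that computing the chromatic number $\chi$ is NP-hard. Unger [17] proved that $k$-colorability is NP-complete for every fixed $k\ge4$. The case $k=3$ remained unresolved for a long time [3]; a recent preprint [13] gives a polynomial-time algorithm.

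Several articles deal with approximation. For $n$ chords, a ratio of $O(\log n)$ is achievable [1, 6]. Davies [8] colors circle graphs of clique number $\omega$ efficiently with $O(\omega\log\omega)$ colors, which yields the ratio $O(\log\chi)$. This matches Kostochka's lower bound [12] in terms of $\omega$. The fractional chromatic number $\chi_f$ is a stronger lower bound on $\chi$, and Tanaka and Matsui [16] compute it by a linear program of polynomial size. They found that $\chi=\lceil\chi_f\rceil$ on all of their random instances and on all of Kostochka's graphs that they tested.

On the negative side, Unger's theorem excludes ratios below $5/4$. However, it separates only $k$ from $k+1$, so the ratio that it excludes tends to 1 as $k$ grows. To our knowledge, it has been open whether circle graphs can be colored efficiently with $(1+o(1))\chi$ colors, or even with $\chi+1$ colors. Note that the usual ways of widening a gap fail here. Circle graphs are not closed under joins: the wheel with five spokes is not a circle graph. Replacing each chord by a large clique leads to the tractable parameter $\chi_f$.

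We consider the following two problems. In both, the chord diagram is part of the input.

**Definition 1.1** (GAP-COL$(k,k')$). Given a circle graph with $\chi\le k$ or $\chi\ge k'$, decide which of the two holds.

**Definition 1.2** (MAX-COL). Given a circle graph and an integer $k$, color as many vertices as possible properly with $k$ colors.

MAX-COL is NP-hard already for $k=2$ [15]. Repeatedly removing a largest independent set gives a $(1-1/e)$-approximation [7].

**Our Contribution.** We first present a way to commit colors to parts of a chord diagram that still works when many spare colors are available. As a first application, we separate $\chi$ from $\chi_f$ by a constant factor; see Section 2. Then we show that GAP-COL$(k,k+\lfloor k/100\rfloor)$ is NP-hard for every fixed $k\ge100$; see Section 3. This reduction does not need the PCP theorem. Finally, we treat the case that the number of colors grows polynomially, which also settles that MAX-COL has no polynomial-time approximation scheme (PTAS); see Section 4. Our results concern large values of $\chi$; they do not raise the bound $5/4$, which stems from $k=4$. Table 1 gives an overview, and Section 5 lists open problems.

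**Table 1.** Previous and new lower bounds for circle graphs. T. stands for Theorem and C. for Corollary.

| question | old | new |
|---|---|---|
| NP-hard gap, $k$ fixed | $k$ vs. $k+1$ [17] | $k$ vs. $k+\lfloor k/100\rfloor$ [T. 3.1] |
| asymptotic ratio of coloring | unknown | at least $1.01$ [C. 3.2] |
| NP-hard gap, $k$ unbounded | $k$ vs. $k+1$ [10] | $k$ vs. $(1+\delta)k$ for $k=\Theta(\sqrt n)$ [T. 4.2] |
| MAX-COL | NP-hard [15] | no PTAS [C. 4.3] |
| $\chi/\chi_f$ for large $\chi$ | unknown | can be at least $9/8$ [T. 2.4] |

## 2 Bands, Arrays, and Probes

In this section, we introduce our building blocks and use them to separate $\chi$ from $\chi_f$. We cut the circle open and view chords as intervals on a line. Two chords *cross* if each contains exactly one endpoint of the other. All colorings, including partial ones, are proper.

### 2.1 Bands and Arrays

A *band* is a set of chords in which all left endpoints precede all right endpoints. We describe a band by two lists of its chords.

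- The *left list* follows the left endpoints from left to right.
- The *right list* follows the right endpoints from right to left.

Two chords are nested if they appear in the same order in both lists; otherwise they cross. Every pair of lists can be realized.

Let $K_m$ be the band of $m$ pairwise crossing chords. For bands $A$ and $B$, the band $A\oplus B$ has $A$ before $B$ in both lists, so no chord of $A$ crosses a chord of $B$. The band $A\ominus B$ has $A$ before $B$ in the left list and after $B$ in the right list, so every chord of $A$ crosses every chord of $B$.

An *array* is a band in which each chord belongs to one of $R$ *rows* and one of $T$ *rounds*, the left list is sorted by rounds, and the right list is sorted by rows. Consider a partial coloring of an array. If a color occurs in $j\ge1$ rows during round $t$, we say that it makes $j-1$ *hops* in this round. Let $h_t$ be the total number of hops in round $t$. Thus, $h_t=0$ means that the rows use pairwise disjoint sets of colors in round $t$.

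**Lemma 2.1.** *Every partial coloring of an array with $K$ colors satisfies $\sum_t h_t\le K(R-1)$.*

**Proof.** The chords of one color appear in the same order in both lists. Along this order, neither the round nor the row decreases. Each hop is an increase of the row, and the row can increase at most $R-1$ times. ∎

We will repeat a construction so often that some round has few hops or none. Lokshtanov, Marx, and Saurabh [14] use repetition in a similar way to deal with irreversible changes of state along paths.

### 2.2 Probes and Tests

Let $k\ge3b$. A *$(k,b)$-probe* consists of a clique $D$ of $b$ chords and a clique $D'$ of $k-2b$ chords. Along the line, we see, in this order,

1. the left endpoints of $D$,
2. the *left pocket*,
3. the left endpoints of $D'$,
4. the right endpoints of $D$,
5. the *right pocket*, and
6. the right endpoints of $D'$.

Each pocket contains at most $2b$ endpoints of other chords, and each of these chords has its second endpoint outside the probe. No further endpoints lie in the probe, and different probes occupy disjoint parts of the line.

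Hence, $D\cup D'$ is a clique of size $k-b$. Apart from this clique, $D$ crosses exactly the chords with an endpoint in the left pocket, and $D'$ crosses exactly those with an endpoint in the right pocket. We call a color *blocked* if it occurs in both pockets.

**Lemma 2.2.** *Consider a $(k,b)$-probe.*

*(i) A coloring with $k+\Delta$ colors has at most $b+\Delta$ blocked colors.*

*(ii) A $k$-coloring of the chords outside $D\cup D'$ with at most $b$ blocked colors extends to the probe.*

**Proof.** The clique $D\cup D'$ needs $k-b$ colors and cannot use a blocked one. This shows (i).

For (ii), at least $k-2b\ge|D|$ colors are available to all chords of $D$. Likewise, at least $k-2b=|D'|$ colors are available to all chords of $D'$. The union of these two sets consists of the unblocked colors, so it has size at least $k-b$. By Hall's theorem, the chords of the probe can get distinct available colors. ∎

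Now let $\mathcal A$ be a family of sets of rows, each of size at most $2b$, that together cover all $R$ rows. The *test array* for $\mathcal A$ has $T=2kR$ rounds. Each round contains one *test* for every $A\in\mathcal A$, and the tests follow each other along the line.

The test for $A$ adds a *first* and a *second* chord to each row in $A$, and it comes with a $(k,b)$-probe. The left endpoints of the first chords form the left pocket of this probe, and those of the second chords form its right pocket. Within each row, the right list agrees with the left list. Therefore, no two chords of a row cross.

We will color test arrays such that different rows use different colors. A row is colored *singly* if it gets one color. It is colored *doubly* if its first chords get one color and its second chords another. The colors blocked in the test for $A$ are then exactly those of the singly colored rows in $A$.

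The next lemma says that every coloring behaves similarly in some round. We call a row *poor* in a round if it uses exactly one color there.

**Lemma 2.3.** *Let $0\le\Delta\le k$. In every coloring of a test array and its probes with $k+\Delta$ colors, there is a round in which the rows use pairwise disjoint nonempty sets of colors and every $A\in\mathcal A$ contains at most $b+\Delta$ poor rows.*

**Proof.** By Lemma 2.1, there are at most $2k(R-1)<T$ hops, so some round has none. In this round, the poor rows in $A$ have distinct colors, and all of these are blocked in the test for $A$. Now apply Lemma 2.2(i). ∎

### 2.3 Separating $\chi$ from $\chi_f$

Recall that $\chi_f(G)\le\chi(G^{(q)})/q$, where $G^{(q)}$ arises by replacing each vertex of $G$ by a clique of size $q$. In a chord diagram, we replace each chord by $q$ pairwise crossing copies close to it. This turns a $(k,b)$-probe into a $(qk,qb)$-probe.

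**Theorem 2.4.** *For every integer $t\ge1$, there is a circle graph $G$ with $\chi_f(G)\le8t$ and $\chi(G)\ge9t$.*

**Proof.** Let $R=6t$, $k=8t$, and $b=2t$, and let $\mathcal A$ consist of all sets of $3t$ rows. Let $G$ be the graph of the test array together with its probes.

To color $G^{(3)}$, we split the rows into three groups of size $2t$. In the $i$-th copy of the array, we color the $i$-th group doubly and all other rows singly. This takes $8t$ colors per copy, and we use disjoint colors for the three copies. Each row is colored singly in exactly two copies, so each test has $2\cdot3t=3b$ blocked colors. By Lemma 2.2(ii), $\chi(G^{(3)})\le24t$.

On the other hand, suppose that $G$ has a coloring with $9t-1$ colors. We apply Lemma 2.3 with $\Delta=t-1$. If $p$ rows are poor in the resulting round, then $p+2(6t-p)\le9t-1$, that is, $p>3t$. So some $A\in\mathcal A$ consists of $3t>b+\Delta$ poor rows, a contradiction. ∎

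## 3 Palettes of Fixed Size

In this section, the number $k$ of colors is a constant. We reduce from PLANAR-MONOTONE-3-SAT, which is NP-hard [4]. Its input is a Boolean formula $\Phi$ in CNF whose clauses have at most three literals, all positive or all negative. The formula comes with a crossing-free drawing of the following kind. The variables are disjoint segments on the x-axis. The positive clauses are horizontal segments above the axis, and the negative ones are horizontal segments below it. Each clause is joined to its variables by vertical *legs*. The task is to decide whether $\Phi$ is satisfiable.

**Theorem 3.1.** *For every fixed $k\ge100$, GAP-COL$(k,k+\lfloor k/100\rfloor)$ is NP-hard.*

**Proof.** Let $d=\lfloor k/100\rfloor$ and $m=10d$, and note that $k\ge10m$.

Given $\Phi$, we duplicate legs so that every clause has exactly three. We may assume that all segments lie on consecutive horizontal lines, which we number $1,\dots,L$ from bottom to top and call *levels*. Wherever a leg passes through a level, we subdivide it by a *wire*. The resulting pieces of legs are *links*; each of them connects two consecutive levels. Variables and wires are called *switches*, and switches and clauses are called *nodes*. We add a level $L+1$ without nodes.

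Let $c_\ell=\lfloor k/2\rfloor$ for even $\ell$ and $c_\ell=\lceil k/2\rceil$ for odd $\ell$. Then $c_\ell\ge5m$ and $c_\ell+c_{\ell+1}=k$.

**Ports.** A *port* is a copy of $K_m\oplus K_m$. Its *load* in a coloring is the number of colors that occur in both of its cliques. So a port of load $\lambda$ uses $2m-\lambda$ colors. We call a port *free* if its load is $0$ and *tight* if its load is $m$. Every node gets one port for each incident link. We speak of a *down port* or an *up port* according to the direction in which the link leaves the node.

**Clause gadget.** A clause on level $\ell$ is represented by the band
$$K_{c_\ell-5m}\ominus P_1\ominus P_2\ominus P_3,$$
where $P_1,P_2,P_3$ are its ports. We call the first clique the *padding*.

**Switch gadget.** Consider a switch on level $\ell$. Let $P_{\rm down}$ be the $\oplus$-sum of its down ports, and let $P_{\rm up}$ be the $\oplus$-sum of its up ports. The padding is a copy of $K_{c_\ell-3m}$.

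We also use a test array with $2m$ rows and $(k,d)$-probes. Its first $m$ rows are *low*, and the others are *high*. The family $\mathcal A$ consists of all sets of $d$ low rows and $d$ high rows. We combine these parts as follows, keeping the internal order of each.

| list | order of the parts |
|---|---|
| left | padding, $P_{\rm down}$, array, $P_{\rm up}$ |
| right | low rows, $P_{\rm down}$, $P_{\rm up}$, high rows, padding |

The padding crosses all other chords in these lists. The down ports cross all chords of the low rows and none of the high rows. The up ports cross all chords of the high rows and none of the low rows. Chords of different ports do not cross.

**Assembling the gadgets.** Level $\ell$ is represented by the band
$$B_\ell=F_\ell\oplus N_1\oplus\dots\oplus N_r.$$
Here, the *frame* $F_\ell$ is a copy of $K_{c_\ell}$, and $N_1,\dots,N_r$ are the gadgets of the nodes on level $\ell$. We take the nodes from left to right if $\ell$ is odd, and from right to left if $\ell$ is even.

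We divide the line into consecutive *zones* $Z_0,\dots,Z_{L+1}$. The band $B_\ell$ has its left endpoints in $Z_{\ell-1}$ and its right endpoints in $Z_\ell$.

Read $Z_\ell$ from left to right, where $1\le\ell\le L$. We meet the left list of $B_{\ell+1}$ and the reversed right list of $B_\ell$. Since the directions of the levels alternate, these two sequences traverse their levels in the same direction. Moreover, the links between the two levels are vertical. Hence, we can assign these links to the up ports of $B_\ell$ and the down ports of $B_{\ell+1}$ such that both sequences meet the links in the same order. We merge the two sequences, keeping the order of each, according to the following rules.

1. The left endpoints of $F_{\ell+1}$ come first.
2. Each link gets a $(k,m)$-probe. Each of its two ports has $2m$ consecutive endpoints in its sequence. The first $m$ of them go into the left pocket, and the last $m$ go into the right pocket.
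3. The left endpoints of each test stay together in the probe of this test.
4. All other endpoints lie outside the probes.

The zones $Z_0$ and $Z_{L+1}$ contain only one sequence each. This completes the chord diagram. Let $G$ be its graph. Since $k$ is fixed, every test array has constant size, and $G$ can be constructed in polynomial time.

**Satisfiable formulas.** Suppose that $\Phi$ has a satisfying assignment. We split the $k$ colors into two palettes, of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, and use them for the even and the odd bands, respectively. Two bands with the same palette lie in disjoint zones, and the summands of a band do not cross each other. So we can color each frame and each gadget separately with its $c_\ell$ colors.

In a clause gadget, $5m$ colors remain after coloring the padding. With them, we can make any one port tight and the other two free.

In a switch gadget, $3m$ colors remain, and we have two options.

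- *State up.* We color the low rows doubly and reuse their $2m$ colors to make all up ports free. We color the high rows singly and reuse their $m$ colors to make all down ports tight.
- *State down.* We color the high rows doubly and reuse their colors to make all down ports free. We color the low rows singly and reuse their colors to make all up ports tight.

In both states, every test has exactly $d$ blocked colors.

We put the true variables into state up and the false ones into state down. In each positive clause, we select a leg that leads to a true variable. We put the wires on this leg into state up and make the clause's port on this leg tight. On the other two legs, we put the wires into state down and make the clause's ports free. Negative clauses are treated symmetrically.

Now every link has at least one free port. Its two ports use different palettes, so its probe has at most $m$ blocked colors. By Lemma 2.2(ii), the coloring extends to all probes. Hence, $\chi(G)\le k$.

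**Colorable graphs.** Conversely, suppose that $G$ has a coloring with $k+\Delta$ colors, where $\Delta=d-1$. We show that $\Phi$ is satisfiable. Note that $m>10\Delta$.

By rule 1, the frame $F_{\ell+1}$ crosses every chord of $B_\ell$. Therefore, $B_\ell$ uses at most $c_\ell+\Delta$ colors. Taking the paddings into account, we obtain two bounds.

(a) The three ports of a clause together use at most $5m+\Delta$ colors.

(b) The ports and rows of a switch together use at most $3m+\Delta$ colors.

Next, consider a link between levels $\ell$ and $\ell+1$ whose ports have loads $\lambda$ and $\lambda'$. Each color counted by $\lambda$ or $\lambda'$ is blocked in the probe of the link. No color is counted by both, because a chord of $B_\ell$ that ends in the right pocket crosses every chord of $B_{\ell+1}$ that starts in the left pocket. Thus, Lemma 2.2(i) yields

(c) $\lambda+\lambda'\le m+\Delta$.

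We call a port *heavy* if its load is at least $m-2\Delta$. By (c), if one port of a link is heavy, then the other has load at most $3\Delta$. In particular, the other port is not heavy.

We claim that, in every switch, all down ports are heavy or all up ports are heavy. Take the round given by Lemma 2.3. No set in $\mathcal A$ consists of poor rows only, since $2d>d+\Delta$. So at most $\Delta$ low rows are poor, or at most $\Delta$ high rows are poor.

In the first case, the low rows use at least $2m-\Delta$ colors. Each down port crosses all of their chords. By (b), it uses at most $m+2\Delta$ colors, which means that it is heavy. In the second case, the same argument applies to the high rows and the up ports. This proves the claim.

We set a variable to false if all of its up ports are heavy, and to true otherwise. By the claim, all down ports of a true variable are heavy.

Suppose that a positive clause is violated, and follow one of its legs upwards. The up port of the variable is heavy. Hence, the down port of the next wire is not heavy, and by the claim, the up port of this wire is. By induction, the last link has a heavy port at its lower end. So each of the three ports of the clause has load at most $3\Delta$. As these ports cross each other completely, they use at least $6m-9\Delta>5m+\Delta$ colors. This contradicts (a). The argument for negative clauses is symmetric.

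Thus, if $\Phi$ is unsatisfiable, then $\chi(G)\ge k+\Delta+1=k+d$. ∎

**Corollary 3.2.** *Let $\rho<1.01$. Unless P = NP, no polynomial-time algorithm colors every circle graph with at most $\rho\chi+o(\chi)$ colors. The same holds for fixed-order book thickness.*

**Proof.** For a sufficiently large constant $d$, such an algorithm would use fewer than $101d$ colors whenever $\chi\le100d$. So it would solve GAP-COL$(100d,101d)$. For the second statement, view the chord diagram as a matching whose vertices are ordered along the spine. ∎

## 4 Palettes of Variable Size

The graphs in Section 3 have size exponential in $k$. So they say nothing about algorithms that may waste, e.g., $n^{0.1}$ colors. In this section, we let $k$ be of order $\sqrt n$, and we allow some chords to stay uncolored.

We reduce from VERTEX-COVER, using the following consequence of the PCP theorem [2, 5]. There is a constant $\varepsilon\in(0,1)$ such that, given a graph $H$ with $N$ vertices and maximum degree 3 and an integer $\tau\le N$, it is NP-hard to distinguish whether $H$ has a vertex cover of size at most $\tau$ or none of size at most $\tau+\varepsilon N$.

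### 4.1 The Vertex Gadget

For an integer $w$, let $\Gamma$ be the band with the following lists.

| list | order of the chords |
|---|---|
| left | $x_w,\dots,x_1,\ y_1,\dots,y_w,\ z_w,\dots,z_1$ |
| right | $x_1,y_1,z_1,\ x_2,y_2,z_2,\ \dots,\ x_w,y_w,z_w$ |

The $x$-chords form a clique, and so do the $z$-chords. For $j>i$, the chord $x_j$ crosses $y_i$ and $z_i$, and $y_j$ crosses $z_i$. There are no other crossings. Garey et al. [10] propagate colors through similar sequences of overlapping cliques.

**Lemma 4.1.** *(i) $\Gamma$ has a coloring with $w$ colors, and in every such coloring all $w$ colors occur on the $y$-chords.*

*(ii) $\Gamma$ has a coloring with $w+1$ colors in which all $y$-chords get color $w+1$.*

**Proof.** Giving color $i$ to $x_i$, $y_i$, and $z_i$ yields a coloring. Since no two $y$-chords cross, we may also recolor all of them with $w+1$.

The set $\{z_1,\dots,z_{i-1},x_{i+1},\dots,x_w\}$ is a clique of size $w-1$, and all of its chords cross both $x_i$ and $y_i$. So, with only $w$ colors, $y_i$ has the color of $x_i$. The $x$-chords use all $w$ colors. ∎

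### 4.2 The Reduction

**Theorem 4.2.** *There is a constant $\delta>0$ such that, given a circle graph $G$ with $n$ vertices and an integer $k=\Theta(\sqrt n)$, it is NP-hard to distinguish the following two cases.*

*(i) $G$ is $k$-colorable.*

*(ii) Every partial coloring of $G$ with at most $(1+\delta)k$ colors leaves more than $\delta n$ vertices uncolored.*

**Proof.** Given $H$ and $\tau$, we set
$$w=\lceil40/\varepsilon\rceil,\qquad k=wN+\tau,\qquad T=\lceil16wN/\varepsilon\rceil,\qquad \delta=\frac{\varepsilon}{76w}.$$
We greedily partition the edges of $H$ into five matchings, some of which may be empty.

**Construction.** We build an array with $T$ rounds and one row for each vertex of $H$. Each round consists of five *checks*, one for each matching, and the checks follow each other along the line. Each check adds one copy of $\Gamma$ to every row. The right list is sorted first by rows, then by checks, and then as in $\Gamma$. In particular, different copies of $\Gamma$ in the same row do not cross.

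Consider a check for the matching $\{e_1,\dots,e_r\}$. For each edge $e_j$, we add a clique $D(e_j)$ of $w$ chords, which do not belong to the array. Let $a_j$ and $b_j$ be the blocks of its left and right endpoints, respectively.

Let $X_j$ be the left endpoints of the $x$-chords in the two rows of $e_j$, and define $Z_j$ analogously for the $z$-chords. Let $M$ contain all other left endpoints of array chords in this check. These belong to the $y$-chords of the matched rows and to all chords of the unmatched rows. We arrange the blocks in the order
$$X_1\,a_1\ X_2\,a_2\ \cdots\ X_r\,a_r\quad M\quad b_1\,Z_1\ b_2\,Z_2\ \cdots\ b_r\,Z_r,$$
keeping the left list of each copy of $\Gamma$. The right endpoints of the array come after all checks.

For an edge $e$ of the matching, this order has the following properties.

(a) The cliques $D(e_1),\dots,D(e_r)$ together form a clique.

(b) For $v\in e$, the clique $D(e)$ crosses the $y$-chords of row $v$ in this check and no other chord of row $v$.

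(c) For $v\notin e$, the clique $D(e)$ crosses all $x$-chords or all $z$-chords of row $v$ in this check.

Each round has between $15wN$ and $17wN$ chords, including its cliques. Hence, $n=\Theta(N^2)$ and $k=\Theta(\sqrt n)$, and the construction takes polynomial time.

**Small covers.** Suppose that $H$ has a vertex cover $C$ of size at most $\tau$. We give each row $w$ *base colors* of its own, and each row in $C$ one further color. This takes at most $k$ colors. We color the rows outside $C$ by Lemma 4.1(i) and the rows in $C$ by Lemma 4.1(ii).

Each clique $D(e)$ gets the base colors of an endpoint of $e$ in $C$. By (b), this causes no conflict with the array. Cliques in the same check take their colors from different rows, and cliques in different checks do not cross. So $G$ is $k$-colorable.

**Good partial colorings.** Conversely, consider a partial coloring with at most $(1+\delta)k$ colors that leaves at most $\delta n$ chords uncolored. We construct a vertex cover of size at most $\tau+\varepsilon N$.

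Let $u_t$ be the number of uncolored chords in round $t$. We have $\sum_tu_t\le17\delta wNT$. Since $k\le2wN$, there are at most $4wN$ colors, so $\sum_th_t\le4wN^2$ by Lemma 2.1. Hence, some round $t$ satisfies
$$h_t+u_t\le\varepsilon N/4+17\delta wN.$$

From now on, we consider only this round. We give each uncolored chord a new color. If a color occurs in several rows, we replace it by a separate new color in all but one of these rows. The result is a complete coloring of the round in which the rows use pairwise disjoint sets of colors. The number of colors is at most
$$k+2\delta wN+\varepsilon N/4+17\delta wN=wN+E,\qquad\text{where } E=\tau+\varepsilon N/2\le2N.$$

Let $w+s_v$ be the number of colors in row $v$. Then $s_v\ge0$ and $\sum_vs_v\le E$. We call an edge *bad* if both of its endpoints $v$ have $s_v=0$.

Fix a check. We call a color of row $v$ *pinned* if it occurs both on an $x$-chord and on a $z$-chord of this row in this check. The $x$-chords and the $z$-chords each use $w$ of the $w+s_v$ colors of the row. So row $v$ has at least $w-s_v$ pinned colors. Overall, the number of colors that are not pinned is at most
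$$wN+E-\sum_v(w-s_v)\le2E\le4N.$$

Let $e$ be a bad edge of the matching. By (c), $D(e)$ uses no pinned color of a row $v\notin e$. By (b) and Lemma 4.1(i), it uses no color at all of a row $v\in e$. Hence, $D(e)$ uses no pinned color. By (a), the matching therefore contains at most $4N/w$ bad edges.

Thus, $H$ has at most $20N/w\le\varepsilon N/2$ bad edges. We take all vertices with $s_v>0$ and one endpoint of each bad edge. This is a vertex cover of size at most $E+\varepsilon N/2=\tau+\varepsilon N$. ∎

**Corollary 4.3.** *Unless P = NP, the following statements hold.*

*(i) No polynomial-time algorithm colors every $n$-vertex circle graph with at most $(1+\delta/2)\chi+o(\sqrt n)$ colors.*

*(ii) No polynomial-time algorithm approximates MAX-COL within a factor of $1-\delta$, even if it may use $(1+\delta)k$ colors. In particular, MAX-COL has no PTAS.*

**Proof.** In case (i) of Theorem 4.2 and for large $n$, either algorithm would color at least $(1-\delta)n$ vertices with at most $(1+\delta)k$ colors. In case (ii), this is impossible. ∎

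## 5 Open Problems

We have shown that the asymptotic approximation ratio of coloring circle graphs is at least $1.01$ unless P = NP. We did not optimize this constant. What is the best achievable ratio? Is it governed by the largest value of $\chi/\chi_f$ for large $\chi$, which is at least $9/8$ by Theorem 2.4?

Our first reduction needs many colors before its gap exceeds one. Is GAP-COL$(4,6)$ already NP-hard? At the other end of the range, can the term $o(\sqrt n)$ in Corollary 4.3 be replaced by $n^{1-\eta}$ for every $\eta>0$?

Finally, the best ratio for MAX-COL lies between $1-1/e$ and $1-\delta$. It would be interesting to know whether the greedy algorithm can be beaten.

## References

[1] A. Agrawal, S. Cabello, M. Kaufmann, S. Saurabh, R. Sharma, Y. Uno, and A. Wolff. Eliminating crossings in ordered graphs. In *SWAT*, 2024. arXiv:2404.09771.

[2] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 45(3):501–555, 1998.

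[3] P. Bachmann, I. Rutter, and P. Stumpf. On 3-coloring circle graphs. *J. Graph Algorithms Appl.*, 28(1):389–402, 2024.

[4] M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. *Int. J. Comput. Geom. Appl.*, 22(3):187–205, 2012.

[5] P. Berman and M. Karpinski. On some tighter inapproximability results. In *ICALP*, volume 1644 of *LNCS*, pages 200–209. Springer, 1999.

[6] J. Černý. Coloring circle graphs. *Electron. Notes Discrete Math.*, 29:457–461, 2007.

[7] J. Cong, M. Hossain, and N. A. Sherwani. A provably good multilayer topological planar routing algorithm in IC layout designs. *IEEE Trans. Comput.-Aided Design*, 12(1):70–78, 1993.

[8] J. Davies. Improved bounds for colouring circle graphs. *Proc. Amer. Math. Soc.*, 150, 2022. arXiv:2107.03585.

[9] S. Even and A. Itai. Queues, stacks and graphs. In *Theory of Machines and Computations*, pages 71–86. Academic Press, 1971.

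[10] M. R. Garey, D. S. Johnson, G. L. Miller, and C. H. Papadimitriou. The complexity of coloring circular arcs and chords. *SIAM J. Algebraic Discrete Methods*, 1(2):216–227, 1980.

[11] F. Gavril. Algorithms for a maximum clique and a maximum independent set of a circle graph. *Networks*, 3(3):261–273, 1973.

[12] A. Kostochka. Upper bounds on the chromatic number of graphs (in Russian). *Trudy Inst. Mat.*, 10:204–226, 1988.

[13] B. Lewandowski. Polynomial-time algorithm for 3-coloring of circle graphs. arXiv:2612.36119, 2026.

[14] D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. *ACM Trans. Algorithms*, 14(2), 2018.

[15] M. Sarrafzadeh and D. T. Lee. A new approach to topological via minimization. *IEEE Trans. Comput.-Aided Design*, 8(8):890–900, 1989.

[16] M. Tanaka and T. Matsui. New formulation for coloring circle graphs and its application to capacitated stowage stack minimization. arXiv:2102.00691, 2021.

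[17] W. Unger. On the $k$-colouring of circle-graphs. In *STACS*, volume 294 of *LNCS*, pages 61–72. Springer, 1988.
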